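\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Spin Disorder Cannot Produce the Resistivity of
La$_{1-x}$Sr$_x$MnO$_3$\\ in the Loop-Free Double Exchange Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The view that double exchange gives too small a resistivity for the
manganites rests on approximate transport theories and on numerical work.
We prove it for the classical-spin paramagnet at the physical coordination
number six, with closed electron loops omitted. No expansion in the disorder
or in the inverse coordination number is made. We show that the states at
the Fermi level are extended and bound the exact dc conductivity from both
sides; at the band center the bounds differ by less than a factor 1.4. For
two degenerate orbitals at the temperatures of the experiments, the
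resistivity lies between $0.6$ and $2.0\,ha/e^2$ for $x\le0.4$, and below
$ha/e^2\approx1$~m$\Omega\,$cm for $x\le0.2$.
\end{abstract}
\maketitle

Just above its Curie temperature, La$_{1-x}$Sr$_x$MnO$_3$ with
$x\approx0.2$ is a very poor conductor \cite{Urushibara}. Millis, Littlewood
and Shraiman (MLS) \cite{MLS} argued that the spin disorder of the double
exchange model \cite{dexch} scatters too weakly to account for this. Their
calculation used the Born and memory function approximations, which cannot
detect Anderson localization, and Varma \cite{Varma} proposed that the same
disorder localizes the carriers. Numerical work \cite{Li,Calderon} supports
MLS, but to our knowledge no upper bound on the resistivity has been proved.
The obstacle is the lack of a small parameter: for uncorrelated spins the
squared hopping is spread uniformly from zero to its maximum. Here we prove
such a bound, with all orders of scattering and all vertex corrections
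included, for the model in which closed loops are omitted. The bound is
uniform in the strength of the short range ferromagnetic correlations. We do
not prove it for the cubic lattice with its loops restored.

For infinite Hund's coupling and classical core spins, represented by unit
vectors $\vec S_i$, the Hamiltonian used by MLS for transport is
\begin{equation}
H=-\sum_{\av{ij}}t_{ij}\,(c_i^\dagger c_j+{\rm h.c.}),\qquad
t_{ij}=t\sqrt{(1+\vec S_i\cdot\vec S_j)/2}.
\label{H}
\end{equation}
As in their resistivity calculation we take two orbitals with equal hopping,
each described by Eq.~(\ref{H}). MLS neglected closed loops in order to
remove the Berry phases \cite{Berry} from $t_{ij}$, but kept the cubic band
structure. We omit loops throughout, as in the retraceable path method
\cite{BR}. A site $j$ is then a path on the cubic lattice which leaves the
origin $o$ and never immediately reverses a step. Its position $\vec R_j$,
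in units of the lattice constant $a$, is the end point of the path. These
sites form a Bethe lattice on which every site has one neighbor in each of
the six cubic directions.

We allow any spin energy $-\sum_{\av{ij}}J(\vec S_i\cdot\vec S_j)$ with $J$
bounded and nondecreasing. This includes the square root form derived by MLS
and its Heisenberg approximation. The paramagnet is the rotation invariant
Gibbs state given by free boundary conditions. In it the variables
$z=\vec S_i\cdot\vec S_j$ on different bonds are independent, with density
proportional to $e^{J(z)/k_BT}$ on $[-1,1]$. We denote averages by
$\av{\cdots}$ and define
\begin{equation}
\bar t^{\,2}=\av{t_{ij}^2}\ge t^2/2,\qquad E_*=\sqrt{10}\,\bar t,\qquad
\sigma_0=e^2/ha .
\end{equation}
With $G=(H-E-i\eta)^{-1}$, the Kubo-Greenwood conductivity of one orbital is
\begin{equation}
\sigma(E)=\lim_{\eta\downarrow0}\sigma_\eta(E),\qquad
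\sigma_\eta(E)=2\sigma_0\,\eta^2\sum_j (R_j^x)^2\av{|G_{oj}|^2}.
\label{Kubo}
\end{equation}
This equals the usual current-current expression because
$[R^x,G]=G[H,R^x]G$ and $\im G=\eta GG^\dagger$.

Our result is the following. For every such $J$ and every $T$, the spectrum
of $H$ in $|E|<E_*$ is purely absolutely continuous with probability one.
For almost every $E$ in this interval the limit in Eq.~(\ref{Kubo}) exists
and
\begin{equation}
\frac35\left(1-\frac{E^2}{E_*^2}\right)\le\frac{\sigma(E)}{\sigma_0}
\le\frac56 ,
\label{main}
\end{equation}
while the density of states per site and orbital obeys
\begin{equation}
D(E)\ge\frac{0.324}{E_*}\sqrt{1-E^2/E_*^2}.
\label{dos}
\end{equation}
The upper bound in Eq.~(\ref{main}) also holds outside the interval. By
Eq.~(\ref{dos}) the interval contains more than half of all states.

We begin by reducing Eq.~(\ref{Kubo}) to a property of one bond. Choose
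energy units with $5\bar t^{\,2}=1$, so that $E_*=\sqrt2$ and
$t_{ij}^2=w_{ij}/5$ with $\av w=1$. Cutting a bond $(o,o')$ of weight $w$
leaves two independent branches, with Green functions $G^L$ and $G^R$. Put
$m=G^L_{oo}=\xi+iy$ and $m'=G^R_{o'o'}=\xi'+iy'$. These obey the standard
recursion \cite{ATA}
\begin{equation}
m=-\frac1{E+X+iY},\qquad X=\frac15\sum_{j=1}^5w_j\xi_j,\qquad
Y=\eta+\frac15\sum_{j=1}^5w_jy_j ,
\label{rec}
\end{equation}
in which the $w_j$ and $m_j=\xi_j+iy_j$ are all independent and each $m_j$
is distributed like $m$. Also
\begin{equation}
-1/G_{oo}=-1/m+wm'/5 .
\label{Goo}
\end{equation}
At fixed $\eta>0$ both $|m|$ and $1/y$ are bounded, so all averages below
exist.

The average $\av{|G_{oj}|^2}$ depends only on the length $|j|$ of the path.
Along a random path without reversals, steps $l$ apart have mean scalar
product $5^{-l}$. The mean of $(R_j^x)^2$ over $|j|=n$ is therefore
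\begin{equation}
\frac13\Big[n+2\sum_{l=1}^{n-1}(n-l)5^{-l}\Big]
=\frac n2-\frac5{24}(1-5^{-n}).
\end{equation}
To evaluate $\sum_j|j|\av{|G_{oj}|^2}$, write $|j|$ as a sum over the bonds
of the path and translate each bond so that it starts at $o$. The result is
six times the sum of $\av{|G_{ij}|^2}$ over $i$ in the left branch and $j$
in the right branch of a fixed bond. For such sites
\[
|G_{ij}|^2=\frac{(w/5)\,|G^L_{io}|^2|G^R_{o'j}|^2}{|1-wmm'/5|^2}.
\]
Using $\eta\sum_i|G^L_{io}|^2=y$, and the same identity for $G^R$ and $G$,
we obtain
\begin{equation}
\frac{\sigma_\eta}{\sigma_0}=\frac32\av{{\cal T}}-\Delta_\eta,\qquad
{\cal T}=\frac{4(w/5)\,yy'}{|1-wmm'/5|^2},
\label{T}
\end{equation}
with $0\le\Delta_\eta\le\frac5{12}\eta\av{\im G_{oo}}$. The quantity
${\cal T}$ is the transmission probability of the bond; transmission into a
tree was used as a test of delocalization by Miller and Derrida \cite{MD}.

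The upper bound follows at once. With $Y'=wy'/5$, Eq.~(\ref{rec}) gives
${\cal T}=4YY'|G_{oo}|^2\le4P(1-P)$, where $P=Y'/(Y+Y')$. The six bonds at
$o$ are equivalent, so $\av P\le1/6$. By concavity $\av{{\cal T}}\le5/9$,
and hence $\sigma_\eta\le5\sigma_0/6$. For almost every $E$ the functions
$m$, $m'$ and $G_{oo}$ almost surely have finite nonzero limits as
$\eta\downarrow0$, and $\Delta_\eta\to0$. Since ${\cal T}\le1$, the limit in
Eq.~(\ref{Kubo}) exists at these energies.

We now turn to the lower bound, and first describe the idea. The quantity to
control is
\begin{equation}
\alpha=\av{1/y},
\end{equation}
which diverges as $\eta\to0$ when the states are localized.
Equation~(\ref{rec}) gives $1/y\ge Y$, so $\alpha\ge\av y\ge1/\alpha$ and
$\alpha\ge1$. Introduce
\begin{equation}
u=\frac1{\alpha y},\qquad v=\frac\xi{\alpha y},\qquad
N=\frac{|m|^2}{\alpha y},\qquad\text{so that}\qquad uN-v^2=\alpha^{-2},
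\label{hyp}
\end{equation}
and write $\beta=\av v$, $\nu=\av N$ and $E=-2c$. Note that $\av u=1$ and
$\beta^2\le\nu$. If $u$, $v$ and $N$ did not fluctuate, $\alpha^{-2}$ would
equal $\nu-\beta^2$, which will turn out to be of order one. Localization
thus requires large fluctuations. We exclude these by an exact sum rule,
which balances the fluctuations removed by averaging over five branches
against those supplied by the five random bonds.

Two preliminary facts are needed. The first disposes of the spin
correlations. The variable $w$ has a nondecreasing density on
$[0,t^2/\bar t^{\,2}]\subset[0,2]$, so its distribution function is convex
there. It therefore crosses that of the uniform law on $[0,2]$ at most once,
from below. The two laws have the same mean, so by the cut criterion
\cite{KN}
\begin{equation}
\av{\phi(w)}\le\av{\phi(w)}_0\quad\text{for every convex }\phi ,
\label{cx}
\end{equation}
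where the subscript denotes uniform $w$. In particular $\av{w^2}\le4/3$ and
$\av{w^3}\le2$. For uniform weights put $\omega=\frac15\sum_1^5w_j$ and
$\psi(s)=\av{e^{-sw}}_0=(1-e^{-2s})/2s$. Elementary integration gives
\begin{align}
\av{\omega^{-1}}_0&=5\!\int_0^\infty\!\psi^5ds
=\tfrac5{48}(625\ln5+810\ln3-2720\ln2)<1.085,\nonumber\\
\av{\omega^{-2}}_0&=25\!\int_0^\infty\!s\psi^5ds
=\tfrac{25}{24}(720\ln2-125\ln5-270\ln3)<1.314 .
\end{align}
We set $\kappa=1.085$ and $\delta=\kappa-1$. We shall also meet
$\theta=\av{w_1w_2/\omega}_0=5\int_0^\infty\psi'^2\psi^3ds$, which satisfies
\begin{equation}
1/\kappa\le\theta\le1 .
\label{theta}
\end{equation}
The left inequality is the Schwarz inequality applied to
$-5\int_0^\infty\psi'\psi^4ds=1$. The right one follows from
$\sum_{j\ne k}w_jw_k\le20\omega^2$.

The second fact controls the fluctuations of $N$. The function
$\zeta\mapsto\psi(s/\zeta)$ is concave for $\zeta>0$. Equation~(\ref{cx})
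and Jensen's inequality in $\zeta=1/y$ then give
$\av{e^{-swy}}\le\psi(s/\alpha)$, so that
$\av{e^{-sY}}\le\av{e^{-s\omega/\alpha}}_0$. Multiply by $s$ and integrate.
Since $\alpha N=1/Y$,
\begin{equation}
\av{N^2}=\alpha^{-2}\av{Y^{-2}}\le1.314 .
\label{N2}
\end{equation}

To obtain the sum rule, define a quadratic form in real numbers $b_0,b_1$ by
\begin{equation}
\Gamma(b_0,b_1)=\sum_{k,l}\Gamma_{kl}b_kb_l
=\av{(\kappa b_0^2+2b_0b_1\xi+b_1^2\xi^2)u}
-\frac1\alpha\Big\langle\frac{(b_0+b_1X)^2}Y\Big\rangle .
\label{Gam}
\end{equation}
The recursion states that $\alpha N=1/Y$, $\alpha v=(2c-X)/Y$ and
$\alpha u=Y+(2c-X)^2/Y$. Average these three relations, and use
$\av Y=\av y+\eta$ and $\av{\xi^2u}=\nu-\av y/\alpha$. The terms in $\av y$
cancel and leave
\begin{equation}
\Gamma_{00}=\kappa-\nu,\qquad\Gamma_{01}=2(\beta-c\nu),\qquad
\Gamma_{11}=\nu-1+4c(\beta-c\nu)+\eta/\alpha .
\label{entries}
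\end{equation}
Hence
\begin{equation}
\Gamma_{00}-2c\,\Gamma_{01}+\Gamma_{11}=\delta+\eta/\alpha .
\label{sum}
\end{equation}

We next show that $\Gamma$ dominates the fluctuations of $u$ and $v$. Let
$p=4/17$, $q=13/17$, $\Omega=1/(p+qu)$ and $Z=\av\Omega\ge1$. For a real
function $F$ of $m$ define the weighted variance
\begin{equation}
Q(F)=\av{F^2\Omega}-\av{F\Omega}^2/Z\ \ge0,
\end{equation}
and let $Q_{uu}$, $Q_{uv}$, $Q_{vv}$ be the entries of this form on $u$ and
$v$. We claim that
\begin{equation}
\Gamma(b_0,b_1)\ge\tfrac{12}{17}\,Q(\theta b_0u+b_1v).
\label{gap}
\end{equation}
The function $(b_0+b_1X)^2/Y$ is convex in each $w_j$. By Eq.~(\ref{cx}) it
is therefore enough to bound its average with these five weights uniform,
the law of the $m_j$ being held fixed. Let $g$ be a real function of $m$
with $\av g=0$, and put
\[
d_j=\frac15\sum_kw_k\,[g(m_j)-g(m_k)].
\]
Then $\sum_jw_jd_j=0$, so
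$b_0+b_1X=\frac15\sum_jw_j(b_0/\omega+b_1\xi_j-d_j)$. The Schwarz inequality
gives
\begin{equation}
\frac{(b_0+b_1X)^2}{\alpha Y}\le
\frac15\sum_jw_ju_j\,(b_0/\omega+b_1\xi_j-d_j)^2 .
\end{equation}
Expand the square and average. The terms without $d_j$ are at most the first
term of Eq.~(\ref{Gam}). The terms linear in $d_j$ give $-\frac85\av{Fg}$,
where $F=\theta b_0u+b_1v$. Because $\av{w^2}_0=4/3$ and
$\av{(w_2+\dots+w_5)^2}_0=52/3$, the quadratic terms give
$\frac{52}{75}\av{ug^2}+\frac{16}{75}\av{g^2}=\frac{68}{75}\av{g^2/\Omega}$.
Thus
\[
\Gamma(b_0,b_1)\ge\tfrac85\av{Fg}-\tfrac{68}{75}\av{g^2/\Omega}.
\]
The choice $g=\frac{15}{17}\Omega\,(F-\av{F\Omega}/Z)$ has mean zero and
yields Eq.~(\ref{gap}).

We can now return to Eq.~(\ref{hyp}). From $qu=1/\Omega-p$ and
$\av{1/\Omega}=1$ one finds
\[
1/Z=1-q^2Q_{uu},\qquad \av{v\Omega}=Z(\beta-qQ_{uv}).
\]
Multiplying $uN-v^2=\alpha^{-2}$ by $\Omega/Z$ and averaging therefore gives
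the identity
\begin{equation}
\alpha^{-2}=\nu(1-qQ_{uu})-\frac p{qZ}\,{\rm Cov}(N,\Omega)
-(1-q^2Q_{uu})Q_{vv}-(\beta-qQ_{uv})^2 .
\end{equation}
Since $\Omega\le1/p$,
\[
{\rm Var}\,\Omega\le\av{(\Omega-1)^2}\le\frac1p\av{(\Omega-1)^2/\Omega}
=\frac{Z-1}p\le\frac{Z^2q^2Q_{uu}}p .
\]
We bound the covariance by this and Eq.~(\ref{N2}), and drop the nonnegative
term $q^2(Q_{uu}Q_{vv}-Q_{uv}^2)$. The result is
\begin{equation}
\alpha^{-2}\ge\nu-\beta^2-B-C,
\label{master}
\end{equation}
where
\[
B=q\nu Q_{uu}-2q\beta Q_{uv}+Q_{vv},\qquad
C=\sqrt{p\,(1.314-\nu^2)\,Q_{uu}} .
\]

It remains to estimate the right side of Eq.~(\ref{master}). Take any
sequence with $\eta\to0$ and $c^2\le1/2$. By Eqs.~(\ref{entries}) and
(\ref{gap}), $\nu$, $\beta$, $\Gamma$ and $Q$ are bounded, as is
$\alpha^{-2}$. We may therefore pass to a subsequence on which they and $c$
converge, and set $\eta=0$ in Eq.~(\ref{sum}). Write $\Gamma_{00}=\gamma$
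and $\Gamma_{01}=c\gamma+2\ell$, so that $\nu=\kappa-\gamma$ and
$\beta=c(\kappa-\gamma/2)+\ell$. The sum rule gives
$\Gamma(-c,1)=\delta-(1-c^2)\gamma$. Positivity of $\Gamma$ then implies
\begin{equation}
0\le\gamma\le\frac\delta{1-c^2}\le\delta(1+2c^2)\le0.17,\qquad
4\ell^2\le\gamma\,[\delta-(1-c^2)\gamma].
\label{range}
\end{equation}

For the first term use
$\beta^2\le\frac{23}{22}c^2(\kappa-\gamma/2)^2+23\ell^2$. By
Eq.~(\ref{range}), $23\ell^2\le\delta-(1-c^2)\gamma$. Hence
\begin{equation}
\nu-\beta^2\ge1-c^2\big[\gamma+\tfrac{23}{22}(\kappa-\gamma/2)^2\big]
\ge1-1.24\,c^2 .
\label{A}
\end{equation}
The bracket is convex in $\gamma$, so the last step need only be checked at
$\gamma=0$ and $0.17$.

For the second term write $B=Q(v-q\beta u)+q(\nu-q\beta^2)Q_{uu}$ and apply
Eq.~(\ref{gap}) to both parts. With $k=q/\theta$,
\begin{align*}
\tfrac{12}{17}B&\le(q\nu/\theta^2)\gamma-2k\beta\Gamma_{01}+\Gamma_{11}\\
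&=\delta-\gamma(1-q\nu/\theta^2)+2c(1-k\nu)\Gamma_{01}-k\Gamma_{01}^2\\
&\le\delta-\gamma(1-q\kappa^2\nu)+c^2(1-q\nu)^2/q .
\end{align*}
The equality uses Eqs.~(\ref{entries}) and (\ref{sum}). The last line
follows by maximizing over $\Gamma_{01}$ and using Eq.~(\ref{theta}), which
gives $k\ge q$ and $k\nu<1$. Now
$1-q\kappa^2\nu\ge2c^2(0.023+0.9\gamma)$ and
$(1-q\nu)^2/q\le0.038+0.341\gamma+0.765\gamma^2$. Therefore
\begin{equation}
B\le\tfrac{17}{12}\big[\delta+c^2(0.038+0.295\gamma-1.035\gamma^2)\big]
\le0.1205+0.085\,c^2 .
\label{B}
\end{equation}

For the third term, Eqs.~(\ref{theta}) and (\ref{gap}) give
$pQ_{uu}\le\kappa^2\gamma/3\le0.393\gamma$, while
$1.314-\nu^2\le0.137+2.17\gamma$. The product is at most
$(0.03+0.93\gamma)^2$, so by Eq.~(\ref{range})
\begin{equation}
C\le0.1091+0.159\,c^2 .
\label{C}
\end{equation}
Combining Eqs.~(\ref{master}) and (\ref{A})--(\ref{C}), we find for
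$|E|\le E_*$
\begin{equation}
\liminf_{\eta\downarrow0}\alpha^{-2}\ge0.77-1.49\,c^2
\ge0.77\,(1-E^2/E_*^2).
\label{alpha}
\end{equation}
The middle expression is at least $0.025$, and $c$ was allowed to vary along
the sequence. So for small $\eta$, $\alpha$ is bounded uniformly on the
whole interval.

The stated results follow from Eq.~(\ref{alpha}). First, $|G_{oo}|\le1/Y$,
so $\av{|G_{oo}|^2}\le1.314\alpha^2$ by Eq.~(\ref{N2}). By Fatou's lemma
$\liminf_{\eta\downarrow0}\int_{-E_*}^{E_*}|G_{oo}|^2dE$ is almost surely
finite. A spectral measure with this property is absolutely continuous on
the open interval \cite{Klein}, and the same holds at every site.

Second, Eq.~(\ref{T}) can be written as
$4/{\cal T}=2+\alpha^2(5uu'/w-2vv'+wNN'/5)$. Apply Jensen's inequality first
to $m$ and $m'$, using $\nu\le\kappa$ and $\beta^2\ge0$, and then to $w$
with its distribution weighted by $w$. This gives
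\begin{equation}
\av{{\cal T}}\ge\Big\langle\frac{4w}{5\alpha^2+2w+\kappa^2\alpha^2w^2/5}
\Big\rangle\ge\frac4{5.471\,\alpha^2+8/3}.
\end{equation}
By Eq.~(\ref{alpha}) the limit is at least $0.4\,(1-E^2/E_*^2)$, which
completes the proof of Eq.~(\ref{main}).

Third, the function $|z|^2/\im z$ is subadditive on the upper half plane.
Applied to Eq.~(\ref{Goo}), this gives $1/\im G_{oo}\le\alpha(u+wN'/5)$.
Hence $\av{\im G_{oo}}\ge1/(1.217\alpha)$. Equation~(\ref{dos}) follows
because $\sqrt{2\times0.77}/(1.217\pi)>0.324$.

We next express the result in terms of doping and temperature. The two
orbitals hold $1-x$ electrons per site, and
$1/\rho=2\int(-\partial f/\partial E)\,\sigma(E)\,dE$, where $f$ is the
Fermi function. The upper bound on $\sigma_\eta$ allows the limit
$\eta\to0$ to be taken inside this integral. Put $\epsilon=E/E_*$,
$\tau=k_BT/E_*$ and $r=|\mu|/E_*$. Let $P_r(\epsilon)$ be the normalized
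thermal factor centered at $r$; its variance is $\pi^2\tau^2/3$. The lattice
is bipartite, so if $n(\epsilon)$ is the integrated density of states then
$n-\frac12$ is odd and $x=2\int(n-\frac12)P_r\,d\epsilon$. For $\epsilon>0$,
Eq.~(\ref{dos}) gives
\[
n-\tfrac12\ge0.324\int_0^{\min(\epsilon,1)}\!\sqrt{1-s^2}\,ds
\ge0.324\,(\epsilon-\epsilon^3/4).
\]
To check the last step for $\epsilon\le1$, note that the Taylor coefficients
of the integral after the first are negative and sum to $\pi/4-1>-1/4$. For
$\epsilon>1$ use $\epsilon-\epsilon^3/4<\pi/4$. The difference between
$n-\frac12$ and the cubic is odd, and $P_r(\epsilon)\ge P_r(-\epsilon)$ for
$\epsilon>0$. It follows that
\begin{equation}
x\ge0.648\,r\,[1-(r^2+\pi^2\tau^2)/4].
\label{x}
\end{equation}
The doping increases strictly with $r$. So if the right side of
Eq.~(\ref{x}), evaluated at some $r_0$, is at least the actual doping, then
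$r\le r_0$. The lower bound in Eq.~(\ref{main}) holds trivially for
$|E|>E_*$, and its thermal average gives
\begin{equation}
\frac35\le\frac\rho{ha/e^2}\le\frac5{6\,(1-r_0^2-\pi^2\tau^2/3)}
\label{rho}
\end{equation}
whenever the denominator is positive. Table~\ref{tab} lists admissible
values of $r_0$ and the resulting bounds. For a single orbital one replaces
$x$ by $|1-2x|$ and doubles $\rho$; the table then covers $0.3\le x\le0.7$.

\begin{table}
\caption{Upper bounds on the paramagnetic resistivity from Eqs.~(\ref{x})
and (\ref{rho}), in units of $ha/e^2$. The lower bound is $0.6$ in every
case.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 &\multicolumn{2}{c}{$k_BT\le0.1E_*$}&\multicolumn{2}{c}{$k_BT\le0.2E_*$}\\
doping&$r_0$&$\rho_{\max}$&$r_0$&$\rho_{\max}$\\ \hline
$0\le x\le0.2$&0.33&0.98&0.36&1.13\\
$0\le x\le0.3$&0.51&1.18&0.57&1.54\\
$0\le x\le0.4$&0.74&1.99&0.87&7.5
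\end{tabular}
\end{ruledtabular}
\end{table}

The paramagnetic resistivity has been calculated before in several ways. MLS
and Ishizaka and Ishihara \cite{II} treated the scattering to lowest order.
Dynamical mean field and coherent potential theories
\cite{Furukawa,MMS,EGK,Pintar} sum single site scattering, and some include
quantum spins, but they leave out localization. Millis, Mueller and Shraiman
\cite{MMS} noted this omission in their Bethe lattice calculation and argued
that it is harmless. Equation~(\ref{main}) proves that it is, at coordination
six and for $|E|<E_*$. On the cubic lattice, Li {\it et al.} \cite{Li} found
by transfer matrices that less than one percent of the states are localized.
Calder\'on, Verg\'es and Brey \cite{Calderon} found
$\rho\approx1$~m$\Omega\,$cm near $T_c$ from the Kubo formula on finite
one-orbital clusters. These numerical studies include loops and cover more
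of the band than we do, but they do not give bounds for an infinite system.

The proof draws on mathematical work on the Anderson model on trees. The
convexity of $|m-m_0|^2/\im m$, and its behavior under the recursion, were
exploited by Froese, Hasler and Spitzer \cite{FHS}. Equation~(\ref{sum}) is
a first moment form of that invariance. The idea that a small defect in
Jensen's inequality forces small fluctuations is due to Aizenman, Sims and
Warzel \cite{ASW}. Those papers, Klein's original theorem \cite{Klein} and
their recent developments \cite{DS} require sufficiently weak disorder, as
do the recently reported proofs of extended states and diffusion on the
cubic lattice \cite{cubic}. The resonance criterion of Aizenman and Warzel
\cite{AW} is not restricted to weak disorder, but it concerns random site
energies and gives no numerical lower bound on the conductivity. The new
ingredients here are Eqs.~(\ref{N2}), (\ref{gap}) and (\ref{master}). They
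hold however large $\alpha$ may be, and their constants are good enough for
the disorder that double exchange actually produces.

To compare with experiment we take $a=4$~\AA\ and $t=0.25$~eV, as MLS did.
Then $ha/e^2=1.03$~m$\Omega\,$cm, and $k_BT\le0.1E_*$ holds up to at least
640~K. For $x\le0.2$ the model resistivity is confined between about $0.6$
and $1.0$~m$\Omega\,$cm, whatever the spin coupling $J$. The measured values
just above $T_c$ for $x=0.175$--$0.2$ are of order 10~m$\Omega\,$cm or more
\cite{Urushibara,Calderon}. Over the whole range $x\le0.2$, $T\le640$~K the
model resistivity varies by less than a factor $1.7$, whereas the material
becomes an insulator as $x$ is lowered. Near $x=0.4$ the material conducts
much better, and we claim no contradiction there.

The limits of the result should be kept in mind. The spins are classical and
static, their energy is of nearest neighbor form, and the two orbitals do
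not mix. A lattice without loops has no Bloch states, and its conductivity
is finite even for aligned spins: Eq.~(\ref{T}) then gives
$\sigma(0)=5\sigma_0/6$. The model is therefore suited only to the
paramagnet, where the mean free path is short, and we say nothing about the
ordered phase or the magnetoresistance. Nor does the argument identify the
missing interaction, which MLS proposed to be the Jahn-Teller coupling.

In conclusion, we have proved that the loop-free double exchange paramagnet
with six neighbors per site has extended states at the Fermi level for
$0\le x\le0.4$, and we have bounded its exact dc resistivity above and
below. At the band center spin disorder lowers the conductivity by at most
28\%. Within this model the discrepancy found by MLS near $x=0.2$ cannot be
removed by higher order scattering, vertex corrections, short range spin
correlations or Anderson localization.

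\end{document}
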